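\documentclass[aps,prx,reprint,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Conservative recurrent convolutional networks for non-adiabatic dynamics of quantum-classical systems of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recurrent convolutional networks can imitate the chaotic post-quench dynamics of the semi-classical Holstein model. So far they do this one chain length $L$ at a time, at a cost quadratic in $L$, and with only numerical evidence for their statistical climate. Here we construct a recurrent network in which every layer exactly preserves the energy, the spectrum of the density matrix, and the microcanonical measure, and we prove two guarantees. First, one explicit set of weights predicts the dynamics up to time $T$ with error $\epsilon$ on chains of every even length. It needs only $O(T+\ln\epsilon^{-1})$ channels per site, so its cost is linear in $L$. Second, when the full density matrix is kept and arbitrarily weak noise is added to the layers, the infinite-time climate after a deep quench is exactly microcanonical, for every choice of weights and every size. This is the climate of the Holstein dynamics whenever that dynamics is ergodic. We also bound the autocorrelation error by the one-step loss, and show that in this climate the total vibrational energy stays bounded as $L$ grows. All results are analytical.
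\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A recurrent neural network trained on the trajectories of a physical system acts as a learned time stepper. When the system is chaotic, small errors grow exponentially, and the model is usually judged by its climate, meaning the long-time statistics of its output~\cite{pathak}. A small one-step error does not by itself give the right climate. The model can drift away from the states on which it was trained, and an isolated system has no attractor to pull it back.

Hybrid quantum-classical lattice models add a problem of scale, because a chain of $L$ sites carries an $L\times L$ electron density matrix. Ning, Yang, and Chern~\cite{ning} treated this matrix as an image. They applied convolutional neural networks (CNNs), including the physics-aware recurrent convolution (PARC) architecture~\cite{parc}, to the semi-classical Holstein model. For a deep quench at $L=32$ they reproduced the autocorrelation of the order parameters over 250 prediction steps. They left open the quadratic cost and the transfer between system sizes. Jang and Chern later found similar agreement with a transformer trained on the order parameter alone~\cite{transformer}. Both results are numerical. Scalable force fields exist for the adiabatic and quasi-adiabatic regimes, in which the electrons can be eliminated~\cite{fan,bakshi}.

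Long-time behavior can be improved through the loss function~\cite{melo} or through the architecture. There are networks that are symplectic~\cite{sympnet,he}, that preserve volume~\cite{vpnet}, or that preserve first integrals~\cite{finde}. None of these properties alone fixes the climate. A Metropolis test does fix the stationary law of a learned sampler~\cite{l2hmc}, but its rejections interrupt the physical evolution.

In this work we build a recurrent convolutional network for the full non-adiabatic dynamics and prove two results about it. Theorem~\ref{thm:finite} answers both questions left open in Ref.~\cite{ning}. The same weights work for every $L$, the error does not grow with $L$, and the cost is linear in $L$. This holds for shallow and deep quenches and needs no assumption about the dynamics. Theorem~\ref{thm:climate} concerns infinite times. With weak noise, the network samples the microcanonical measure without bias, whatever its weights. To our knowledge, no earlier surrogate for this problem has either guarantee. In return we use more prior information than Ref.~\cite{ning}, namely the energy function.

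Several ingredients are known. Alternating lattice steps with Crank--Nicolson electron steps is standard~\cite{ojanpera}, and high-order geometric integrators for Ehrenfest dynamics exist~\cite{choi}. Our trainable layer is a coupling layer in the sense of Ref.~\cite{nice}. Linear-scaling electron propagation has been obtained by truncating the density matrix~\cite{orourke} and with stochastic orbitals~\cite{gao}. We use low-rank matrix completion~\cite{completion} instead, which keeps the evolution unitary and has no sampling error. Tupper showed the value of conserving volume and energy together for long-time averages~\cite{tupper}. The closest precedent for Theorem~\ref{thm:climate} is the conservative random splitting of fluid models by Agazzi, Mattingly, and Melikechi~\cite{agazzi}, whose control-theoretic strategy we follow. We add the controllability of the electron-phonon system, and an argument that covers arbitrary state-dependent neural layers.

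Section~\ref{sec:model} sets up the model. Section~\ref{sec:network} presents the network and its finite-time accuracy, and Sec.~\ref{sec:noise} determines its climate. Section~\ref{sec:results} draws the consequences for the deep quench, and Sec.~\ref{sec:summary} discusses limitations. Two longer proofs are in the appendices. We assume exact arithmetic and report no simulations.

\section{Non-adiabatic dynamics and its invariants}
\label{sec:model}

We study the spinless Holstein model~\cite{holstein} on a ring with an even number $L\ge4$ of sites,
\begin{align}
\hat{\mathcal H}={}&-t_{\rm nn}\sum_j(\hat c_j^\dagger\hat c_{j+1}+{\rm h.c.})
-g\sum_j\big(\hat n_j-\tfrac12\big)Q_j\nonumber\\
&+\sum_j\Big(\frac{P_j^2}{2m}+\frac{KQ_j^2}{2}\Big),
\label{eq:model}
\end{align}
with classical oscillators of frequency $\Omega=\sqrt{K/m}$. We set $\hbar=t_{\rm nn}=1$ and define
\[
q_j=\frac{KQ_j}{g},\qquad p_j=\frac{KP_j}{m\Omega g},\qquad z_j=q_j+ip_j .
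\]
The coupling is then $\kappa=g^2/K>0$. The parameters quoted in Ref.~\cite{ning} correspond to $\kappa=4$ and $\Omega=0.4$.

The electrons are described by $\rho_{ij}=\langle\hat c_j^\dagger\hat c_i\rangle$, with mean density $\bar n=\Tr\rho/L$. We call a state $u=(\rho,z)$ \emph{physical} if $0\le\rho\le1$. The uniform component of $z$ is a free oscillator that only adds a constant to the electron Hamiltonian. We subtract it, so that $z$ lies in
\[
\mathcal W=\Big\{z\in\mathbb C^L:\sum_jz_j=0\Big\}.
\]
Put $\nu_j=\rho_{jj}-\bar n$ and $w=z-\nu\in\mathcal W$. The Ehrenfest equations become
\begin{equation}
\dot z=-i\Omega w,\qquad \dot\rho=-i[h(q),\rho],
\label{eq:eom}
\end{equation}
where $h(q)=h_0-\kappa\diag q$ and $(h_0)_{ij}=-\delta_{j,i+1}-\delta_{j,i-1}$. We write $\Phi_t$ for their flow. The order parameters of the charge density wave are
\[
\Delta_\rho=\frac1L\sum_j(-1)^j\rho_{jj},\qquad
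\Delta_Q=\frac1L\sum_j(-1)^jq_j .
\]

The conserved energy can be written in two ways,
\begin{align}
H&=\Tr[h(q)\rho]+\tfrac\kappa2|z|^2\label{eq:H1}\\
&=F(\rho)+\tfrac\kappa2|w|^2,\label{eq:H2}
\end{align}
where $F(\rho)=\Tr(h_0\rho)-\frac\kappa2|\nu|^2$ and $|\cdot|$ is the Euclidean norm. The spectrum of $\rho$ is also conserved. Thus $\rho$ moves on a compact unitary orbit $\mathcal O$, which carries an invariant measure $d\rho$. Each equation in~\eqref{eq:eom}, with the other variable frozen, preserves $d\rho\,dz=d\rho\,dw$. Hence the full flow does too.

We call an energy $E$ \emph{regular} if it is not a critical value of $H$ on $\mathcal O\times\mathcal W$. By Sard's theorem almost every $E$ is regular. A \emph{shell} $\Sigma$ is a connected component of $\{H=E\}$ at a regular energy. It is a compact analytic manifold, and $\Phi_t$ preserves its microcanonical probability measure
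\begin{equation}
d\mu\propto\delta(H-E)\,d\rho\,dw .
\label{eq:mu}
\end{equation}
Let $\Sigma^\circ$ be the part of $\Sigma$ where $w\ne0$. At points with $w=0$ we have $dF=dH\neq0$, so these points form a submanifold of codimension $2L-2$. Therefore $\Sigma^\circ$ is connected and $\mu(\Sigma^\circ)=1$.

Errors will be measured in the norm
\begin{equation}
\|u\|_*=\max\Big\{\max_j|z_j|,\ \max_{i,j}e^{-|i-j|}|\rho_{ij}|\Big\},
\end{equation}
where $|i-j|$ is the distance along the ring. This norm controls every displacement, momentum and density, and hence $\Delta_\rho$ and $\Delta_Q$. It obeys a bound of Lieb--Robinson type~\cite{lr} that does not involve $L$.

\begin{lemma}\label{lem:stable}
Let $u$ be physical, and let $\tilde u$ have a Hermitian density matrix of the same trace. With $\Lambda=4e+2\kappa+\Omega$ and $t\ge0$,
\[
\|\Phi_t\tilde u-\Phi_tu\|_*\le e^{\Lambda t}\|\tilde u-u\|_* .
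\]
\end{lemma}

\begin{proof}
The difference of the two solutions satisfies
\begin{align*}
\delta\dot z_j={}&-i\Omega\,\delta z_j+i\Omega\,\delta\rho_{jj},\\
\delta\dot\rho_{ij}={}&i\kappa(\tilde q_i-\tilde q_j)\delta\rho_{ij}-i[h_0,\delta\rho]_{ij}\\
&+i\kappa(\delta q_i-\delta q_j)\rho_{ij}.
\end{align*}
The first term in each equation changes only a phase. The commutator contains four neighboring entries, whose weights differ from that of $(i,j)$ by at most a factor $e$. Finally $|\rho_{ij}|\le1$. Gronwall's inequality gives the claim.
\end{proof}

\section{Conservative CNN and Finite-Time Dynamics}
\label{sec:network}

We first show why the image representation has to be changed. Reference~\cite{ning} places $q$ and $p$ on the diagonal of an $L\times L$ image. Consider any CNN on this image with receptive radius $R_0$. Its normalization layers may use a single pixel or averages over all pixels.

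Take a translation-invariant $\rho$, a distortion $q_j=(-1)^ja$, and an odd $r$ with $2R_0<r\le L/2$. The receptive field of the pixel $(j,j+r)$ misses the diagonal, so the output there is independent of $j$. The true derivative alternates in sign,
\[
\dot\rho_{j,j+r}=2i\kappa a(-1)^j\rho_{0r}.
\]
A CNN differentiator therefore has an error of at least $2\kappa|a\rho_{0r}|$ for all weights. For the half-filled Fermi sea with $L\equiv2\pmod4$,
\[
|\rho_{0r}|=\frac1{L\sin(\pi r/L)}\ge\frac1{\pi r}.
\]
This error floor appears once the chain outgrows the receptive field, and it persists as $L\to\infty$.

\subsection{Conservative recurrent structure}

We store the electrons as a one-dimensional signal with $S$ complex channels, that is, as an $L\times S$ array $Y$ with $\rho=YY^\dagger$. The network has three kinds of layers.

The \emph{lattice layer} $\mathcal A_\alpha$ keeps $Y$ fixed and maps
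\begin{equation}
w\mapsto e^{-i\alpha}w .
\end{equation}
The \emph{electron layer} $\mathcal E_\tau$ keeps $z$ fixed and maps
\begin{equation}
Y\mapsto\frac{1-i\tau h(q)/2}{1+i\tau h(q)/2}\,Y .
\label{eq:cayley}
\end{equation}
The \emph{bond layer} $\mathcal B$ acts on all even bonds or on all odd bonds. It keeps $Y$ and the sums $w_j+w_{j+1}$ on these bonds fixed, and rotates the differences $d_j=w_j-w_{j+1}$:
\begin{equation}
d_j\mapsto e^{-i\theta_j}d_j .
\end{equation}
The angles $\theta_j$ are the output of a one-dimensional CNN. Its inputs are quantities that the layer leaves unchanged, namely the sums, the moduli $|d_j|$, and a fixed number of diagonals of $\rho$. The CNN is otherwise arbitrary, and we use only that it is measurable.

A \emph{block} consists of a lattice layer, an electron layer, and an even and an odd bond layer. One prediction step $\Psi$, representing a time $\Delta t$, is a composition of $N_b\ge1$ blocks, and the recurrence is $\hat u_{n+1}=\Psi(\hat u_n)$. The weights are the numbers $\alpha,\tau$ and the CNN kernels of each block. None of them refers to $L$.

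\begin{proposition}\label{prop:inv}
For all weights, every layer preserves the spectrum of $\rho$, the energy $H$, each shell $\Sigma$, and its measure $\mu$.
\end{proposition}

\begin{proof}
The matrix in Eq.~\eqref{eq:cayley} is unitary and commutes with $h(q)$, so $\mathcal E_\tau$ preserves the spectrum and Eq.~\eqref{eq:H1}. The other layers preserve $\rho$ and $|w|$, and hence Eq.~\eqref{eq:H2}. Scaling the parameters to zero joins the output to the input within $\{H=E\}$, so the shell is preserved.

With constant parameters, each layer is a diffeomorphism that fixes one of $\rho,z$ and moves the other isometrically. It preserves $d\rho\,dz$ and $H$, and therefore $\mu$.

It remains to treat state-dependent angles. Constant bond angles $\phi$ define a $\mu$-preserving action $u\mapsto\phi\cdot u$ of a torus, and $\theta(\phi\cdot u)=\theta(u)$. Averaging over the torus gives, for bounded $f$,
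\begin{align*}
\int f(\theta(u)\cdot u)\,d\mu
&=\iint f\big((\theta(u)+\phi)\cdot u\big)\,d\phi\,d\mu\\
&=\iint f(\phi\cdot u)\,d\phi\,d\mu=\int f\,d\mu .\qedhere
\end{align*}
\end{proof}

In particular no rollout can diverge, and a Slater determinant remains a Slater determinant.

\subsection{Linear-cost implementation}

Equation~\eqref{eq:cayley} requires one cyclic tridiagonal solve per channel. For a fixed CNN, a block therefore costs $O(SL)$ operations. An exact factorization of $\rho$ at half filling needs $S\ge L/2$. The next lemma, an instance of low-rank positive semidefinite completion~\cite{completion}, removes this dependence on $L$.

\begin{lemma}\label{lem:encode}
Let $0\le\rho\le1$, let $R\ge1$ be an integer, and put $S=2R+1$. In $O(LR^3)$ operations one can construct an $L\times S$ array $Y$ such that $\tilde\rho=YY^\dagger$ satisfies $\tilde\rho_{ij}=\rho_{ij}$ for all $|i-j|\le R$.
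\end{lemma}

\begin{proof}
We choose the rows $y_1,\dots,y_L$ in order. Let
\[
I_j=\{i<j:\ i\le R\ \text{or}\ i\ge j-R\}.
\]
Assume that the rows indexed by $I_j$ form an array $Y_I$ with $Y_IY_I^\dagger=G$, where $G$ is the corresponding submatrix of $\rho$. Let $x=(\rho_{ij})_{i\in I_j}$, and let $G^+$ be the pseudoinverse. Positivity of $\rho$ implies $GG^+x=x$ and $\beta=\rho_{jj}-x^\dagger G^+x\ge0$. Since $|I_j|<S$, there is a unit row $y_\perp$ orthogonal to the rows of $Y_I$. Then
\[
y_j=x^\dagger G^+Y_I+\sqrt\beta\,y_\perp
\]
satisfies $Y_Iy_j^\dagger=x$ and $y_jy_j^\dagger=\rho_{jj}$. The induction continues because $I_{j+1}\subset I_j\cup\{j\}$. Every pair $i<j$ within ring distance $R$ has $i\in I_j$.
\end{proof}

The encoded state $\tilde u=(\tilde\rho,z)$ has exactly the particle number and energy of $u$. It need not be physical, since $\tilde\rho$ can have large eigenvalues. Positivity still gives $|\tilde\rho_{ij}|\le1$, so
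\begin{equation}
\|\tilde u-u\|_*\le2e^{-R-1}\le e^{-R}.
\label{eq:encerr}
\end{equation}
No decay of $\rho_{ij}$ is required, so metallic states are included. The encoding is performed once, and nothing is truncated afterwards.

\subsection{Accuracy at all system sizes}

\begin{theorem}\label{thm:finite}
Fix $\kappa$, $\Omega$, $\Delta t$ and $z_{\max}$. Let $T\ge1$, $0<\epsilon<1$ and $\ell=T+\ln(1/\epsilon)$. There is a network with
\[
S=O(\ell),\qquad N_b=\exp O(\sqrt\ell\,),
\]
and explicit weights independent of $L$, with the following property. For every even $L\ge4$ and every physical $u$ with $\max_j|z_j|\le z_{\max}$, the rollout from the encoded state satisfies
\begin{equation}
\|\hat u_n-\Phi_{n\Delta t}u\|_*\le\epsilon\qquad(0\le n\Delta t\le T).
\label{eq:finite}
\end{equation}
The same bound holds for the rollout from an exact factorization of $\rho$. The implied constants depend only on the four fixed quantities.
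\end{theorem}

The proof is in Appendix~\ref{app:error}. A prediction step costs $O(N_bSL)$ operations, which is linear in $L$ at fixed horizon and accuracy. Both the networks of Ref.~\cite{ning} and direct Runge--Kutta integration cost at least of order $L^2$ per step. If exact conservation is given up, a variant in the same appendix attains Eq.~\eqref{eq:finite} at the fully polynomial total cost $O(LT^2\ell^3)$.

The explicit weights are those of a high-order splitting method, with the bond angles set to zero. They can serve as a starting point for training a shallower network. Whatever training does to the weights, Proposition~\ref{prop:inv} and the theorem of the next section remain valid.

\section{Noisy CNN and Infinite-Time Climate}
\label{sec:noise}

Preserving $\mu$ does not guarantee that a rollout samples it. A trained map could have spurious periodic orbits or conserved quantities. Reference~\cite{ning} adds Gaussian noise to the input state during training. We add noise to the layer parameters, where it cannot violate a conservation law, and we keep it during prediction.

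\subsection{Noise-injected architecture}

Each time a layer is applied, we add an independent Gaussian variable of mean zero and variance $\sigma^2$ to each of its parameters $\alpha$, $\tau$ or $\theta_j$. The rollout is then a Markov chain. Its transition kernel $\mathcal P$ preserves $\mu$ by Proposition~\ref{prop:inv}. From now on $\rho$ is factorized exactly.

\begin{theorem}\label{thm:climate}
Let $L\ge4$ be even, let $\sigma>0$, and let the depth and weights be arbitrary. For every shell $\Sigma$ and every initial state in $\Sigma^\circ$:

(a) The law of $\hat u_n$ converges to $\mu$ in total variation.

(b) For bounded measurable $f_1,f_2$ and each lag $k\ge0$, almost surely
\[
\lim_{N\to\infty}\frac1N\sum_{n<N}f_1(\hat u_n)f_2(\hat u_{n+k})
=\int f_1\,\mathcal P^kf_2\,d\mu .
\]
In particular, the time average of each bounded observable equals its microcanonical average.
\end{theorem}

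It matters that the theorem covers every initial state in $\Sigma^\circ$, because the states prepared by a quench form a set of measure zero.

The proof rests on one geometric fact. Call a step \emph{elementary} if only one of its parameters is nonzero. Its \emph{generator} is the derivative with respect to that parameter at zero.

\begin{lemma}\label{lem:rank}
If all generators are tangent to a nonempty submanifold $M\subset\Sigma^\circ$, then $\dim M=\dim\Sigma$.
\end{lemma}

This lemma is proved in Appendix~\ref{app:lie}.

\subsection{Convergence to the microcanonical measure}

\begin{proof}[Proof of Theorem~\ref{thm:climate}]
\emph{Removing the weights.} Fix $u\in\Sigma^\circ$. Let the vector $a$ list all parameter values actually used in the first $n$ steps, noise included. Then $\hat u_n=G_n(a;u)$, where $G_n$ is real analytic and does not depend on the weights. Given the earlier entries of $a$, the parameters of the next layer are Gaussian, and the weights determine only their mean. Hence $a$ has an everywhere positive Lebesgue density. For a measurable set $B$, it follows that $\mathcal P^n(u,B)>0$ if and only if
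\begin{equation}
\{a:G_n(a;u)\in B\}\ \text{has positive volume}.
\label{eq:equiv}
\end{equation}
The value of $|w|^2$ at $G_n(a;u)$ is analytic in $a$ and nonzero at $a=0$. Its zeros form a null set, so the chain stays in $\Sigma^\circ$ almost surely.

\emph{Absolute continuity.} Let $D=\dim\Sigma$, and call $a$ \emph{regular} if $\partial_aG_n$ has rank $D$ there. We find a regular point by Krener's argument~\cite{krener}. Suppose that $k<D$ elementary steps embed an open subset of $\mathbb R^k$ onto a submanifold $M_k\subset\Sigma^\circ$, starting from $M_0=\{u\}$. By Lemma~\ref{lem:rank}, some generator is not tangent to $M_k$ at some point. Appending the corresponding step raises the rank to $k+1$ at that point, and a small neighborhood gives $M_{k+1}$.

Thus $G_D(\cdot\,;u)$ has a regular point. By analyticity almost every $a$ is regular. Preimages of null sets under a submersion are null, so $\mathcal P^D(u,\cdot)$ is absolutely continuous with respect to $\mu$.

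\emph{Irreducibility.} Write $u\sim v$ if a finite sequence of elementary steps maps $u$ to $v$. This is an equivalence relation on $\Sigma^\circ$, since changing the sign of its parameter inverts an elementary step. If $u\sim v$, follow the regular sequence just constructed, undo it, and then go to $v$. The later steps are diffeomorphisms, so $v=G_n(a;u)$ for some $n$ and a regular $a$. Appending steps with zero parameters gives the same for all larger $n$.

A submersion is an open map, and every step is a product of elementary ones. Each equivalence class is therefore open. Since $\Sigma^\circ$ is connected, there is only one class. Given $B$ with $\mu(B)>0$, choose $v\in\Sigma^\circ$ all of whose neighborhoods meet $B$ in positive measure. Near a regular $a$ that maps to $v$, the map $G_n$ is a projection in suitable coordinates, so condition~\eqref{eq:equiv} holds. Hence $\mathcal P^n(u,B)>0$ for all large $n$, and the chain is $\mu$-irreducible and aperiodic.

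\emph{Convergence.} Theorem~4 of Ref.~\cite{rr} states that a $\mu$-irreducible aperiodic chain on a countably generated space, with stationary law $\mu$, converges to $\mu$ in total variation from $\mu$-almost every starting point. Absolute continuity at step $D$ extends this to every $u\in\Sigma^\circ$, which proves (a). The chain started from $\mu$ is then stationary and ergodic. Birkhoff's theorem gives (b) from almost every starting point, and absolute continuity again extends it to all of $\Sigma^\circ$.
\end{proof}

\section{Deep Quench Results}
\label{sec:results}

In the deep quench of Ref.~\cite{ning}, the electrons start in the Fermi sea, the momenta vanish, and the $q_j$ are Gaussian with standard deviation $10^{-4}$.

\subsection{Climate over finite and infinite windows}

The statistics in Refs.~\cite{ning,transformer} are averages over a finite time window. Theorem~\ref{thm:finite} applies with $z_{\max}=1$, except on an event of probability at most $2L\exp(-10^8/2)$. On all other runs, the true and predicted order parameters differ by at most $\epsilon$ and are bounded by $b=\Omega T+3$. Every lagged covariance of $\Delta_\rho$ or $\Delta_Q$, averaged over these runs and over times up to $T$, is therefore reproduced within $4b\epsilon$. This holds for all $L$ and requires neither stationarity nor ergodicity.

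For infinite windows, note that the initial energy has a probability density. It is almost surely regular, and $w\neq0$ almost surely. Theorem~\ref{thm:climate} then gives the climate $\mu$. If the Holstein flow is ergodic on the shell, the network has exactly the time averages of $\mu$-almost every true trajectory.

We do not prove that the Holstein flow is ergodic. Simulations show long-lived nonthermal states at weak and at strong coupling~\cite{coarsening}. Without that assumption, $\mu$ is still the climate of the exact dynamics under arbitrarily weak conservative noise. To see this, add $\Phi_t$ as a fourth kind of layer, with $t$ Gaussian around $\Delta t$, and set the other weights to zero. This layer is analytic, preserves $\mu$, and is inverted by $t\mapsto-t$, so the proof of Theorem~\ref{thm:climate} is unchanged.

\subsection{Training loss and autocorrelation}

Equal-time statistics do not depend on the weights, but time correlations do. On a shell of physical states, define the one-step loss by
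\begin{equation}
\mathcal L^2=\mathbb E\,\|\Psi(u)-\Phi_{\Delta t}u\|_*^2 ,
\end{equation}
averaged over $u\sim\mu$ and the noise. Let $f$ be $\Delta_\rho$ or $\Delta_Q$, centered and divided by its standard deviation $s_f>0$. The true and predicted stationary autocorrelations are
\[
A(n)=\int f\,(f\circ\Phi_{n\Delta t})\,d\mu,\qquad
\hat A(n)=\int f\,\mathcal P^nf\,d\mu .
\]
By Theorem~\ref{thm:climate}(b), a single long rollout measures $\hat A$.

\begin{proposition}\label{prop:loss}
For all weights and all $n\ge0$,
\[
|\hat A(n)-A(n)|\le n\,e^{\Lambda n\Delta t}\,\mathcal L/s_f .
\]
\end{proposition}

\begin{proof}
Start both evolutions from $u\sim\mu$. Let $e_n$ be the root mean square of $\|\hat u_n-\Phi_{n\Delta t}u\|_*$. The state $\hat u_n$ has law $\mu$ at every step, so the new error made in each step has root mean square $\mathcal L$. Lemma~\ref{lem:stable} gives $e_{n+1}\le\mathcal L+e^{\Lambda\Delta t}e_n$. The Cauchy--Schwarz inequality gives $|\hat A(n)-A(n)|\le e_n/s_f$.
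\end{proof}

The bound holds because the rollout never leaves the distribution on which the loss is evaluated. The loss can be made arbitrarily small by taking the weights of Theorem~\ref{thm:finite} and then a small $\sigma$, since $\Sigma$ is compact and the layers are continuous.

A random change of clock extends the agreement to all lags. At each step, with probability $\eta$, apply the network $m$ times instead of once. The new kernel $(1-\eta)\mathcal P+\eta\mathcal P^m$ still preserves $\mu$. Call its autocorrelation $\hat A'$.

\begin{corollary}
Fix a shell on which $A(n)\to0$. For every $0<\delta<1$ there are a network and values of $\sigma,\eta,m$ such that
\[
\sup_{n\ge0}|\hat A'(n)-A(n)|\le3\delta .
\]
\end{corollary}

\begin{proof}
Choose $n_1\ge1$ with $|A(n)|\le\delta$ for $n>n_1$, and put $\eta=\delta/n_1$. Choose $n_2\ge n_1$ with $(1-\eta)^{n_2}\le\delta$. By Proposition~\ref{prop:loss}, choose a noisy network with $|\hat A(n)-A(n)|\le\delta$ for $n\le n_2$. Then
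\[
|(1-\eta)^n\hat A(n)-A(n)|\le2\delta
\]
for every $n$. For $n\le n_1$ this uses $n\eta\le\delta$, for $n_1<n\le n_2$ it uses $|A(n)|\le\delta$, and for $n>n_2$ both terms are at most $\delta$.

By Theorem~\ref{thm:climate}(a), there is an $m$ with $|\hat A(j)|\le\delta$ for all $j\ge m$. The binomial expansion of the new kernel gives $|\hat A'(n)-(1-\eta)^n\hat A(n)|\le\delta$.
\end{proof}

\subsection{Size dependence of the climate}

The climate that one set of weights produces depends strongly on $L$. Consider the total vibrational energy $E_{\rm vib}=\frac\kappa2|w|^2$. Its average is twice the mean kinetic energy of the lattice.

\begin{proposition}\label{prop:cold}
On any shell of physical states with $E<-\kappa/4$,
\begin{equation}
\langle E_{\rm vib}\rangle_\mu\le\frac{(L-1)(8+\kappa^2)}{8|E|-2\kappa}.
\label{eq:cold}
\end{equation}
\end{proposition}

\begin{proof}
We have $E_{\rm vib}=E-F(\rho)$. Integrating Eq.~\eqref{eq:mu} over $w$ shows that $\rho$ has density proportional to $E_{\rm vib}^{L-2}$ on one component of $\{F<E\}$. Let $\{M_a\}$ be a basis of the anti-Hermitian matrices, orthonormal in the Frobenius norm $\|\cdot\|_2$. Let $X_a$ be the derivative along $\dot\rho=[M_a,\rho]$. Each $X_a$ preserves $d\rho$, so $X_a(E_{\rm vib}^{L-1}X_aF)$ integrates to zero over the component. This gives
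\begin{equation}
\Big\langle E_{\rm vib}\sum_aX_a^2F\Big\rangle_\mu=(L-1)\Big\langle\sum_a(X_aF)^2\Big\rangle_\mu .
\label{eq:virial}
\end{equation}
Now $dF=\Tr[h(\nu)\,d\rho]$, the eigenvalues of $\rho$ lie in $[0,1]$, and $|\nu|^2\le L/4$. Hence
\[
\sum_a(X_aF)^2=\|[\rho,h(\nu)]\|_2^2\le\|h(\nu)\|_2^2\le L\Big(2+\frac{\kappa^2}4\Big).
\]
Completeness of the basis also gives
\begin{align*}
\sum_aX_a^2\rho&=-2L(\rho-\bar n),\\
\sum_a(X_a\rho_{jj})^2&=2\big[(\rho^2)_{jj}-\rho_{jj}^2\big]\le\tfrac12 .
\end{align*}
Since $\Tr h(\nu)=0$ and $\Tr[h(\nu)\rho]\le F\le E$, we obtain
\[
\sum_aX_a^2F\ge-2L\Tr[h(\nu)\rho]-\frac{\kappa L}2\ge L\Big(2|E|-\frac\kappa2\Big).
\]
Inserting both bounds in Eq.~\eqref{eq:virial} proves the claim.
\end{proof}

After the deep quench $E\simeq-2L/\pi$. For $\kappa=4$ and large $L$, the right side of Eq.~\eqref{eq:cold} is about $3\pi/2$. The kinetic temperature of the lattice is therefore $O(1/L)$, although the quench injects an extensive energy. The reason is that the density matrix supplies of order $L^2$ classical degrees of freedom. Sall\'e, Smit, and Vink noted the same scaling from equipartition in Hartree dynamics of a scalar field~\cite{salle}. Equation~\eqref{eq:virial} is an identity of the kind used by Rugh to define temperature~\cite{rugh}.

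\section{Summary and Outlook}
\label{sec:summary}

We have constructed a recurrent convolutional network for the non-adiabatic Holstein dynamics whose conservation laws hold for all weights. Over any finite horizon, one set of weights reaches any prescribed accuracy at all system sizes and at linear cost. Over an infinite horizon, the noisy network has exactly the microcanonical climate, regardless of how it was trained.

These results have limits. They are worst-case guarantees with large constants, and we have not tested how shallow a trained network can be or at what size it becomes faster than existing solvers. The layers use the exact energy function. Its coefficients could be fitted linearly to the derivative data that PARC uses, but the form of Eq.~\eqref{eq:model} must be known. Linear cost is obtained only for finite horizons. The encoding changes the spectrum of $\rho$, so the physical infinite-time climate is obtained with the full factorization, at cost $O(L^2)$ per block. Theorem~\ref{thm:climate} gives no rate of convergence, and identifying its climate with that of the noiseless flow requires the flow to be ergodic.

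Natural next steps are to bound the mixing time of the noisy network and to find conservative layers for anharmonic lattices, where the lattice step is no longer a rotation.

\appendix

\section{Error Scaling Analysis}
\label{app:error}

We prove Theorem~\ref{thm:finite}. Constants $c,C\ge1$ depend only on $\kappa$ and $\Omega$, and $\bar n\in[0,1]$ is held fixed.

\emph{Weights.} Set all bond angles to zero and define
\begin{align*}
\mathcal S^{(1)}_s&=\mathcal A_{\Omega s/2}\,\mathcal E_s\,\mathcal A_{\Omega s/2},\\
\mathcal S^{(k+1)}_s&=\mathcal S^{(k)}_{\gamma_ks}\,\mathcal S^{(k)}_{(1-2\gamma_k)s}\,\mathcal S^{(k)}_{\gamma_ks},
\end{align*}
with $\gamma_k=(2-2^{1/(2k+1)})^{-1}$. The derivative of $\mathcal S^{(1)}_s$ at $s=0$ is the vector field~\eqref{eq:eom}, and $\mathcal S^{(1)}_{-s}$ is its inverse. It is thus a symmetric method of order two. The displayed composition turns a symmetric method of order $2k$ into a symmetric method of order $2k+2$~\cite{yoshida,hlw}. For each $L$, the Taylor series in $s$ of $\mathcal S^{(k)}_su$ and $\Phi_su$ therefore agree through order $2k$.

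The map $\mathcal S^{(k)}_s$ uses at most $3^k$ blocks. Since $2\gamma_k+|1-2\gamma_k|<5$, the absolute durations of its layers add up to at most $5^k|s|$. We now bound the remainder uniformly in $L$ and $k$, and then optimize $k$ as is done for linear problems in Ref.~\cite{berry}.

\emph{Local error.} Allow $q$, $p$, the entries of $\rho$, and $s$ to be independent complex variables. Let $\|u\|_\infty$ be the largest modulus of an entry of $q$, $p$ or $\rho$. The electron layer extends to $\rho\mapsto U_s\rho\,U_{-s}$, where
\[
U_s=1-ish\,(1+ish/2)^{-1}.
\]
Let $b\ge1$ and $\|u\|_\infty\le2b$. The absolute row and column sums of $h$ are at most $J=2+2\kappa b$. If $|s|J\le1$, the Neumann series bounds those of $U_{\pm s}-1$ by $2|s|J$. The entries of $\rho$ then change by at most $16bJ|s|$. The lattice layer rotates $(q-\nu,p)$ through the angle $\Omega s$, and changes entries by at most $(e^{\Omega|s|}-1)(4b+1)$.

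Hence there is a $c$ with the following property. For $|s|\le1/(cb)$, both layers are holomorphic on this ball and move $u$ by at most $cb^2|s|$. Enlarging $c$, we may also bound the vector field~\eqref{eq:eom} by $cb^2$ on the ball.

Now let $\|u\|_\infty\le b$ and $|s|\le s_k=5^{-k}/(cb)$. All intermediate states of $\mathcal S^{(k)}_su$ stay within distance $b$ of $u$, and so does $\Phi_su$. Their difference is holomorphic in $s$, is bounded by $2b$, and has a zero of order at least $2k+1$. The Schwarz lemma gives
\[
\|\mathcal S^{(k)}_su-\Phi_su\|_\infty\le2b\,(|s|/s_k)^{2k+1}.
\]
Use $5^ke^{-2k^2}\le2e^{-k^2}$, and note that $\|\cdot\|_*\le\sqrt2\,\|\cdot\|_\infty$ for real $q,p$. For $0<s\le e^{-k}s_k$ we obtain
\begin{equation}
\|\mathcal S^{(k)}_su-\Phi_su\|_*\le Cb^2e^{-k^2}s .
\label{eq:local}
\end{equation}

\emph{Global error.} Choose
\begin{align*}
b&=z_{\max}+\Omega T+2,\\
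R&=\lceil\Lambda T+\ln(2/\epsilon)\rceil,\\
k&=\Big\lceil\sqrt{\Lambda T+\ln(2Cb^2T/\epsilon)}\Big\rceil,\\
N_s&=\lceil cb\,\Delta t\,(5e)^k\rceil .
\end{align*}
Put $s=\Delta t/N_s\le e^{-k}s_k$, and let $\Psi$ consist of $N_s$ copies of $\mathcal S^{(k)}_s$. Then $S=2R+1=O(\ell)$ and $N_b\le3^kN_s=\exp O(\sqrt\ell\,)$.

Let $e_j$ be the error in the norm $\|\cdot\|_*$ after $j$ copies. Equation~\eqref{eq:encerr} gives $e_0\le e^{-R}$, and $e_0=0$ for an exact factorization. The true solution is physical and has $|\nu_i|\le1$, so $|z_i(t)|\le z_{\max}+\Omega t$.

Suppose that $e_j\le1$ and $js\le T$. The predicted density matrix is positive semidefinite with diagonal entries at most $2$, so all its entries have modulus at most $2$. The predicted state therefore has $\|\cdot\|_\infty\le b$. Equation~\eqref{eq:local} and Lemma~\ref{lem:stable} give
\[
e_{j+1}\le e^{\Lambda s}e_j+Cb^2e^{-k^2}s .
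\]
By induction, for all $js\le T$,
\[
e_j\le e^{\Lambda T}\big(e^{-R}+Cb^2Te^{-k^2}\big)\le\epsilon<1 .
\]
This proves Theorem~\ref{thm:finite}. \hfill$\square$

\emph{Polynomial variant.} Write Eq.~\eqref{eq:eom} in the variables $(Y,z)$, with $\dot Y=-ih(q)Y$. Replace $\mathcal S^{(k)}_s$ by the Taylor polynomial of degree $k$ of this flow. The equations are quadratic and couple only neighboring sites, so the Taylor recursion costs $O(k^2SL)$.

Measure $Y$ by its largest Euclidean row norm, and complexify $Y$ and its conjugate independently. The vector field is again bounded by $cb^2$ on the ball of radius $2b$, for a suitable $c$. For $s\le1/(2cb)$, Cauchy's estimate bounds the remainder by $b2^{-k}$. The local error in $(YY^\dagger,z)$ is thus $O(b^22^{-k})$.

The matrix $YY^\dagger$ stays positive semidefinite, and its diagonal gives the squared row norms of $Y$. The proof of Lemma~\ref{lem:stable} needs only that both solutions use the same constant $\bar n$. The induction above therefore applies, with $O(T^2)$ steps and $k=O(\ell)$. The total cost is $O(LT^2\ell^3)$.

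\section{Lie Algebra of the Layers}
\label{app:lie}

We prove Lemma~\ref{lem:rank}. We repeatedly use that Lie brackets of fields tangent to a submanifold are tangent to it.

\emph{Lattice directions.} The bond generators are $\dot\rho=0$, $\dot w=-iv_jv_j^\dagger w$, where $v_j=(\mathbf e_j-\mathbf e_{j+1})/\sqrt2$. We claim that the matrices $iv_jv_j^\dagger$ generate the Lie algebra $\mathfrak u(\mathcal W)$ of all anti-Hermitian operators on $\mathcal W$.

Let $\mathcal W_k$ be the span of $v_1,\dots,v_k$, with orthogonal projector $\Pi$. Suppose that $\mathfrak u(\mathcal W_k)$ has been generated, which is true for $k=1$. For $k<L-1$, write $v=v_{k+1}=x+y$ with $x\in\mathcal W_k$ and $y\perp\mathcal W_k$. Both parts are nonzero. For $\xi\in\mathcal W_k$ put $Z(\xi)=\xi y^\dagger-y\xi^\dagger$. For $X\in\mathfrak u(\mathcal W_k)$,
\[
[i\Pi,ivv^\dagger]=-Z(x),\qquad [X,Z(x)]=Z(Xx).
\]
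The vectors $x$ and $Xx$ span $\mathcal W_k$ over the reals, so every $Z(\xi)$ is generated. So is
\[
iyy^\dagger=ivv^\dagger-ixx^\dagger-Z(ix).
\]
Together with $\mathfrak u(\mathcal W_k)$ these span $\mathfrak u(\mathcal W_{k+1})$. The claim follows because $\mathcal W_{L-1}=\mathcal W$.

By Eq.~\eqref{eq:H2}, the fibers of the projection $\pi:\Sigma^\circ\to\mathcal O$, $(\rho,w)\mapsto\rho$, are spheres in $\mathcal W$ of dimension $2L-3$. The algebra $\mathfrak u(\mathcal W)$ spans their tangent spaces, so these tangent spaces are contained in those of $M$. Thus $\pi|_M$ has constant rank. After shrinking $M$, its image is a submanifold $N\subset\mathcal O$ with
\[
\dim N=\dim M-(2L-3),
\]
and the fibers of $\pi|_M$ are open subsets of the spheres.

\emph{Electronic directions.} Fix $\rho\in N$. The electron generator projects to
\[
-i[h(\nu+\operatorname{Re}w),\rho].
\]
This vector is tangent to $N$ for all $w$ in a nonempty open subset of a sphere. It is an affine function of $w$, and no real affine hyperplane of $\mathcal W$ contains such a subset. It is therefore tangent to $N$ for all $w\in\mathcal W$. Multiples of the identity commute with $\rho$. Hence the field $-i[B,\rho]$ is tangent to $N$ for $B=h_0$ and for every real diagonal $B$.

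Let $E_{ij}$ denote the matrix units. Then
\[
[E_{jj},[E_{j+1,j+1},h_0]]=E_{j,j+1}+E_{j+1,j},
\]
and one more commutator with $E_{jj}$ gives $E_{j,j+1}-E_{j+1,j}$. Commutators along the chain give the same pair of matrices for any two sites. So $ih_0$ and the imaginary diagonal matrices generate $\mathfrak u(L)$. This algebra spans the tangent space of $\mathcal O$, so $\dim N=\dim\mathcal O$. Therefore
\[
\dim M=\dim\mathcal O+2L-3=\dim\Sigma ,
\]
which proves the lemma. \hfill$\square$

\end{document}
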